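# Convergence of the Bernstein spectral method for Schwarzschild quasinormal modes and the branch cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial collocation is widely used to compute the quasinormal modes of asymptotically flat black holes, but its output is validated only by comparing resolutions. We give a convergence theory for the Bernstein collocation method of Fortuna and Vega, applied to the Regge–Wheeler equation. On any grid, a frequency is an eigenvalue precisely when the nodal polynomial, taken as a source, produces no jump across the branch cut, apart from an explicit exceptional set. For Chebyshev grids of degree $N$ we deduce that every quasinormal mode is found, that no spurious eigenvalue persists off the cut, and that the error is of exact order $\exp(-\sigma N^{2/3})$ for a simple mode, with explicit rate and prefactor. The spurious imaginary eigenvalues obey a quantization rule, and their residues converge collectively to the branch-cut integral. Moving the nodes onto a complex arc raises $\sigma$ at the same matrix size and extends convergence to the negative imaginary axis and beyond it.

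## 1 Introduction

A perturbed black hole relaxes through damped oscillations, its quasinormal modes (QNMs), followed by a power-law tail. In the frequency domain the QNMs are poles of a Green function. The tail comes from a branch cut on the negative imaginary axis [1].

Spectral methods replace this structure by a matrix eigenvalue problem [2–4]. Fortuna and Vega [3] developed such a method in the Bernstein basis. They obtained accurate Schwarzschild QNMs and matched the quadrupole algebraically special frequency to almost 300 digits. They also found many spurious imaginary eigenvalues, which they removed by comparing resolutions.

It is not obvious why the method works. At damped frequencies the unwanted solution at infinity is smooth in the compactified coordinate, so smoothness does not select the outgoing wave. Gevrey regularity addresses this difficulty for the continuum problem [5,6], but those results do not concern collocation matrices.

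Besson and Jaramillo [7] observed that the imaginary eigenvalues, weighted by their residues, reproduce the tail. Hyun and Park [8] recently recovered the cut density from such residues numerically. Batic, Dutykh and Sukaiti [9] proved that finite endpoint regularity cannot select the correct solution, and gave numerical evidence that these eigenvalues are not poles. They identified the collective convergence of the weighted eigenvalues to the cut response as the principal open problem. We know of no earlier convergence proof for this discretization, either at the QNMs or on the cut.

The aim of this paper is to supply that proof and to use it to improve the method. We establish the following.

1. An exact equation for the eigenvalues, valid on any grid (Theorem 1).
2. Convergence to all QNMs, with multiplicity and without spurious limits off the cut, together with the leading term of the error (Theorem 2).
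3. A rotated grid that converges faster and also converges on the negative imaginary axis (Theorem 2 and Section 6).
4. The positions of the spurious eigenvalues and the convergence of their residues to the cut (Theorems 3 and 4). This answers the question of [9] for the linear compactification and analytic sources.

Several ingredients are classical. Writing the residual as a multiple of a fixed polynomial is Lanczos's tau method [10]; see [11,12] for its use in regular eigenvalue problems. The exponent $2/3$ is known for Chebyshev coefficients of functions with an essential endpoint singularity [13]. Rotating the radial contour is the idea behind complex scaling [14,15], and complex arcs are used numerically in [16]. Our new step is to identify the tau condition with the jump of the Green function.

Sections 2 and 3 set up the continuum problem, and Section 4 treats its discretization. Section 5 applies the results to QNMs, spurious modes and tails. Section 6 concerns the algebraically special modes. The Appendix contains the saddle-point estimates. All statements refer to exact arithmetic.

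## 2 Jost solutions

We set $2M=1$, $u=1/r$, $z=-2i\omega$ and $\Lambda=l(l+1)$, with spin $s\in\{0,1,2\}$ and integer $l\ge s$. The negative imaginary $\omega$ axis is then the negative real $z$ axis. After removal of the factor $r^{2i\omega}(r-1)^{-i\omega}e^{i\omega r}$, the Regge–Wheeler equation becomes $L\phi=0$, where

$$
L=u^2(1-u)\partial_u^2+\big(z+2u-(3+2z)u^2\big)\partial_u-\Lambda-z^2-\big((1+z)^2-s^2\big)u. \tag{1}
$$

This is the equation solved in [3], whose $\lambda$ equals $z/2$. Define

$$
w=e^{-z/u}u^z(1-u)^z,\qquad [\phi_1,\phi_2]=u^2(1-u)\,w\,(\phi_1\phi_2'-\phi_1'\phi_2),
$$

with branches continued from $0<u<1$. Differentiation gives

$$
[\phi_1,\phi_2]'=w\,(\phi_1L\phi_2-\phi_2L\phi_1). \tag{2}
$$

### 2.1 The horizon

With $x=1-u$ we have $Lx^k=a_kx^{k-1}-b_kx^k+c_kx^{k+1}$, where

$$
a_k=k(k+z),\qquad b_k=2(k+z)(k+z+1)+\Lambda+1-s^2,\qquad c_k=(k+1+z)^2-s^2 \tag{3}
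$$

are Leaver's coefficients [17]. In particular, $L$ maps the space $\mathcal P_N$ of polynomials of degree at most $N$ into $\mathcal P_{N+1}$. The ingoing solution is

$$
h=\sum_{k\ge0}\frac{d_k\,x^k}{k!\,\Gamma(k+1+z)},\qquad d_{k+1}=b_kd_k-a_kc_{k-1}d_{k-1},\quad d_0=1,\quad d_{-1}=0. \tag{4}
$$

It is entire in $z$. It vanishes identically exactly when $z=-m$ is a negative integer and $d_m=0$.

### 2.2 Infinity

The point $u=0$ is an irregular singularity of rank one. We use the standard existence theorem for such points [18, Ch. 7, §2]. For $z\ne0$ and a choice of $\arg z$, there is a unique solution with

$$
\psi(u;z)=1+O(u)\quad\text{as }u\to0\text{ in closed subsectors of }|\arg u-\arg z|<3\pi/2. \tag{5}
$$

In the sectors shifted by $\pm\pi$ there are solutions asymptotic to $e^{z/u}u^{-z}$. These solutions are holomorphic in $z$, and the estimates are locally uniform in $z$. Expanding $\psi$ in such a pair, we obtain in any sector of finite opening

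$$
|w\psi|\le C(1+|w|)\qquad(u\to0). \tag{6}
$$

The Jost function $J(z)=[\psi,h]$ is independent of $u$. The QNMs are its zeros in $|\arg z|<\pi$. By mode stability, which follows from positivity of the potential [19], they satisfy $\operatorname{Re}z<0$.

We shall need two adjacent sheets. Given $\arg z$, put

$$
\psi^+=\psi(\cdot\,;z),\qquad \psi^-=\psi(\cdot\,;ze^{-2\pi i}),\qquad J^\pm=[\psi^\pm,h],\qquad S=[\psi^+,\psi^-].
$$

The linear relation between the three solutions is

$$
Sh=J^+\psi^--J^-\psi^+. \tag{7}
$$

Suppose $S=0$. Then $\psi^+$ and $\psi^-$ are proportional, and both tend to $1$ along $\arg u=\arg z-\pi$, so they are equal. Uniqueness in (5) gives $\psi^-(u)=\psi^+(ue^{2\pi i})$, so $\psi^+$ is single-valued and bounded near $0$. Thus

$$
S=0\quad\Longrightarrow\quad \psi^+=\psi^-\text{ is holomorphic at }u=0. \tag{8}
$$

For $s=2$, let $z_*=-m_*$ with $m_*=\Lambda(\Lambda-2)/3$. This is the algebraically special frequency. For $s=0,1$ there is no such point, and conditions excluding it are void. The following fact is proved in Section 6, using only the present section.

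**Lemma 1.** *If $z\ne0,z_*$, then $h\not\equiv0$, $L$ annihilates no nonzero polynomial, and $J^+$ and $J^-$ do not both vanish.*

## 3 Boundary conditions

Let $f$ be holomorphic near $[0,1]$. The boundary conditions enter through the integrals

$$
I^\pm(f)=\int_0^u f\,w\,\psi^\pm\,du',\qquad H(f)=\int_u^1 f\,w\,h\,du'. \tag{9}
$$

The path for $I^+$ leaves $0$ in the direction $\arg z$, and the path for $I^-$ in the direction $\arg z-2\pi$. In these directions $w$ decays exponentially. Each path then turns near $0$ to argument zero and continues to $u$. All paths can be kept in any neighbourhood of $[0,1]$.

The integral $H$ converges for $\operatorname{Re}z>-1$ and extends to an entire function of $z$. To see this, integrate term by term near $x=0$. The power $x^{z+j}$ produces a factor $1/(z+j+1)$. Its coefficient involves only the terms $k\le j$ of (4), all of which vanish at $z=-j-1$.

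The Green operators on the two sheets are

$$
G^\pm f=\frac{h\,I^\pm(f)+\psi^\pm H(f)}{J^\pm},\qquad LG^\pm f=f. \tag{10}
$$

We write $G$ for the Green operator on the physical sheet $|\arg z|<\pi$. By (7), the jump between sheets has the familiar rank-one form [1],

$$
G^-f-G^+f=\frac{h\,\mathcal F(f)}{J^+J^-},\qquad \mathcal F(f)=J^+I^-(f)-J^-I^+(f)+S\,H(f). \tag{11}
$$

Equation (7) also shows that $\mathcal F(f)$ does not depend on $u$. We call $\mathcal F$ the *jump functional*. It is holomorphic in $z$, including at zeros of $J^\pm$.

For a polynomial $p$, equation (2) gives $I^\pm(Lp)=[\psi^\pm,p]$ and $H(Lp)=-[h,p]$. The second identity holds first for $\operatorname{Re}z>0$ and then by continuation. Substituting these into (10) and (11), and using (7), we find

$$
G^\pm Lp=p,\qquad \mathcal F(Lp)=0. \tag{12}
$$

A polynomial therefore satisfies the boundary conditions of both sheets at once.

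**Lemma 2.** *Let $N\ge1$ and $z\notin\{0,z_*\}\cup\{-N,-N-1,\dots\}$. Then $\mathcal F$ does not vanish identically on $\mathcal P_{N+1}$.*

*Proof.* Suppose it does. Since $c_k\neq0$ for $k\ge N+1$, the relations $\mathcal F(Lx^k)=0$ show that $\mathcal F$ annihilates all polynomials. By Runge's theorem it annihilates $u\mapsto1/(a-u)$ for every $a\notin[0,1]$.

Take the base point in (9) close to $0$. As $a$ crosses the rest of $(0,1)$, the value $\mathcal F(1/(a-u))$ jumps by $\pm2\pi i\,S\,w(a)h(a)$. Hence $S=0$.

By (8) and Lemma 1, $\psi^+=\psi^-=\psi$ is holomorphic at $0$ and $J^+=J^-\ne0$. So $\mathcal F(f)=J^+\oint fw\psi\,du$ over an arbitrarily small loop that starts and ends at $0$. By Taylor approximation, this integral vanishes for every $f$ holomorphic at $0$. But for $f=u^k(1-u)^{-z}/\psi$, Hankel's formula makes it a nonzero multiple of $1/\Gamma(z+k+2)$. For large $k$ this is a contradiction. ∎

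## 4 Pseudospectral method

### 4.1 Arbitrary grids

Choose distinct nodes $u_0,\dots,u_N\in\mathbb C$, and let $\Pi_N$ be a polynomial of degree $N+1$ that vanishes at them. With $B^N_k=\binom Nk u^k(1-u)^{N-k}$, the eigenvalues of the method are the zeros of

$$
D_N(z)=\det\big[(LB_k^N)(u_j)\big]_{j,k=0}^N,
$$

counted with multiplicity. A change of basis in $\mathcal P_N$ multiplies $D_N$ by a constant. Everything below thus applies equally to a Chebyshev basis on the same nodes.

For $g\in\mathcal P_{N+1}$, let $\mathcal D(g)$ be the determinant of the $N+2$ vectors $LB_0^N,\dots,LB_N^N,g$. As coordinates on $\mathcal P_{N+1}$ we use the values at the nodes and the leading coefficient. Then $\mathcal D(\Pi_N)$ is a nonzero constant times $D_N$.

For $z\neq0,z_*$, Lemma 1 shows that $\mathcal D$ is a nonzero functional with kernel $L\mathcal P_N$. By (12), $\mathcal F$ vanishes on this kernel, so it is a multiple of $\mathcal D$. Choose $g$ with $\mathcal F(g)\ne0$ by Lemma 2. Then $\mathcal D(g)\ne0$, and locally in $z$,

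$$
\mathcal D(\Pi_N)=\frac{\mathcal D(g)}{\mathcal F(g)}\,\mathcal F(\Pi_N).
$$

The prefactor is holomorphic and has no zeros. We have proved the following.

**Theorem 1.** *For any grid and any $N\ge1$, the eigenvalues outside $\{0,z_*\}\cup\{-N,-N-1,\dots\}$ coincide, with multiplicity, with the zeros of $z\mapsto\mathcal F(\Pi_N)$.*

### 4.2 Chebyshev and rotated grids

For $j=0,\dots,N$, consider either of the two Chebyshev grids,

$$
\begin{aligned}
\text{Lobatto:}&\quad v_j=\sin^2\frac{j\pi}{2N}, &&\nu=1,\quad n=N,\\
\text{Gauss:}&\quad v_j=\sin^2\frac{(2j+1)\pi}{4N+4}, &&\nu=0,\quad n=N+1.
\end{aligned}
$$

Fix an angle $|\beta|<\pi/2$, put $t=\tan\beta$ and $\kappa=1+it$, and take the nodes

$$
u_j=\frac{\kappa v_j}{1+itv_j}. \tag{13}
$$

For $\beta=0$ these are the usual nodes; the Lobatto case is the Chebyshev grid of [3]. For $\beta\ne0$ they lie on a circular arc that leaves $u=0$ at angle $\beta$ and ends at $u=1$. The equation and the basis are unchanged.

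Writing $u=\kappa v/(1+itv)$ and $v=-\sinh^2\xi$, we may take

$$
\Pi_N=\tfrac12(1+itv)^{-N-1}(\sinh2\xi)^\nu\big(e^{2n\xi}+(-1)^\nu e^{-2n\xi}\big). \tag{14}
$$

On the arc $0\le v\le1$ we have $|\Pi_N|\le1$.

Set $\zeta=z/\kappa$ and $\theta=\arg\zeta=\arg z-\beta$. Define

$$
\eta_+=|\zeta|^{1/3}e^{i\theta/3},\qquad \eta_-=\eta_+e^{-2\pi i/3},\qquad \epsilon_n=n^{-2/3}+|t|\,n^{-1/3},
$$

$$
K^\pm=n^{-(2z+\nu+3)/3}\,e^{\mp i\pi z}\,\eta_\pm^{2z+\nu+3/2}\exp\!\big(3n^{2/3}\eta_\pm+itn^{1/3}\eta_\pm^2\big).
$$

The next lemma is proved in the Appendix.

**Lemma 3.** *Fix a base point $u$ in the interior of the arc, a point $z_0\neq 0$ with $0\le\theta\le2\pi$, and $\delta>0$. Uniformly in a neighbourhood of $z_0$, $H(\Pi_N)=O(n^C)$ for some $C$, and*

$$
I^\mp(\Pi_N)=\begin{cases}\mp iA\,K^\pm\,(1+O(\epsilon_n)),&\operatorname{Re}\eta_\pm(z_0)>0,\\[2pt] O(e^{\delta n^{2/3}}),&\operatorname{Re}\eta_\pm(z_0)\le0,\end{cases} \tag{15}
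$$

*where $A=2^\nu\sqrt{\pi/3}\,\kappa^{z+1}e^{(t^2-1)\zeta/3-it\zeta}$.*

From now on, $I^\pm$ and $H$ without an argument are evaluated on $\Pi_N$. For $\pi/2<\theta<3\pi/2$ both real parts are positive, and $H$ is exponentially smaller than $I^\pm$. Equation (11) then gives

$$
\frac{\mathcal F(\Pi_N)}{I^-}=J^++E_n\,\big(J^-+O(\epsilon_n)\big), \tag{16}
$$

where, with the principal root $\chi=(-\zeta)^{1/3}=\eta_\pm e^{\mp i\pi/3}$,

$$
E_n=\frac{K^-}{K^+}=-\exp\!\Big(-3\sqrt3\,i\,n^{2/3}\chi+\sqrt3\,t\,n^{1/3}\chi^2+\tfrac{2\pi i}3(z-\nu)\Big). \tag{17}
$$

The matrix thus sees a weighted sum of the Jost functions of two sheets. One of them dominates except on the ray $\theta=\pi$.

## 5 Applications in Quasinormal Modes

### 5.1 Convergence of the eigenvalues

On the sector $\Sigma_\beta=\{z\ne0:|\arg z-\beta|<\pi\}$, define the positive function

$$
\sigma_\beta(z)=3\,(|z|\cos\beta)^{1/3}\times\begin{cases}\cos(\theta/3),&|\theta|\le\pi/2,\\[2pt] \sqrt3\,\sin\dfrac{\pi-|\theta|}3,&\pi/2\le|\theta|<\pi.\end{cases} \tag{18}
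$$

**Theorem 2.** *Let $z_0\in\Sigma_\beta$, $z_0\ne z_*$, and let $\mu\ge0$ be the order of vanishing of $J$ at $z_0$. Every sufficiently small disc about $z_0$ contains exactly $\mu$ eigenvalues for large $N$. If $\mu\ge1$, each such eigenvalue $z_N$ satisfies*

$$
|z_N-z_0|^\mu=O\big(e^{-(\sigma_\beta(z_0)-\delta)n^{2/3}}\big)\quad\text{for every }\delta>0. \tag{19}
$$

*If moreover $\pi/2<\arg z_0-\beta<\pi$, then*

$$
(z_N-z_0)^\mu=-\frac{\mu!\,J(z_0e^{-2\pi i})}{J^{(\mu)}(z_0)}\,E_n(z_0)\,\big(1+O(\epsilon_n)\big), \tag{20}
$$

*and the coefficient of $E_n$ is nonzero.*

*Proof.* Complex conjugation reverses the signs of $\arg z$ and $\beta$, so we may assume $0\le\theta<\pi$ at $z_0$. There we have $\sigma_\beta=3\operatorname{Re}\eta_+-3\max(0,\operatorname{Re}\eta_-)$. By (11) and Lemma 3,

$$
\mathcal F(\Pi_N)/I^-=J+O\big(e^{-(\sigma_\beta(z_0)-\delta)n^{2/3}}\big)
$$

on a neighbourhood of $z_0$ that depends on $\delta$, and $I^-$ has no zeros there. Theorem 1 and Rouché's theorem give the count and show that $z_N\to z_0$. Evaluating at $z_N$ gives (19).

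For (20), set the right side of (16) to zero and expand $J^+$ about $z_0$. By (17), $E_n(z_N)/E_n(z_0)=1+O(n^{2/3}|z_N-z_0|)$, and this error is negligible by (19). Finally, $J^-(z_0)\ne0$ by Lemma 1. ∎

The case $\mu=0$ shows that a compact subset of $\Sigma_\beta\setminus\{z_*\}$ without zeros of $J$ eventually contains no eigenvalue.

For $\beta=0$, formula (20) or its conjugate applies to every QNM. Let $\gamma\in(0,\pi/2)$ be the angle between a simple QNM frequency and the negative imaginary axis. Restoring the mass, we obtain

$$
|\omega_N-\omega|\sim C_\omega\exp\!\Big(-3\sqrt3\,|4M\omega|^{1/3}\sin\frac\gamma3\;N^{2/3}\Big),\qquad C_\omega>0. \tag{21}
$$

Convergence is therefore never geometric, and the rate tends to zero as $\gamma\to0$ at fixed $|\omega|$.

The rotated grid removes this degeneration. Take the member of the mirror pair with $\operatorname{Im}z>0$. For $0\le\beta<\pi/2-\gamma$, the factor $\sin(\gamma/3)$ in the rate becomes

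$$
(\cos\beta)^{1/3}\sin\frac{\gamma+\beta}3 .
$$

This has a positive derivative at $\beta=0$, so every QNM converges strictly faster for small $\beta>0$. For fixed $\beta>0$ it also stays positive as $\gamma\to0$. The mirror mode follows by symmetry.

Table 1 evaluates (18) at the $s=l=2$ frequencies published in [3]. That work prints the digits shared by degrees 350 and 400. We omit its first four rows, which are displayed to a fixed length.

**Table 1.** Rates from (18). The predicted number of decimals is $\sigma_0\,350^{2/3}/\ln10$, with the prefactor ignored and nothing fitted. No new spectra were computed.

| $2M\omega$ | $\sigma_0$ | Predicted decimals | Decimals in [3] (Re, Im) | $\sigma_{\pi/3}$ |
|---|---|---|---|---|
| $-0.4150-1.8937i$ | 0.587 | 12.7 | 12, 13 | 2.65 |
| $-0.3386-2.3912i$ | 0.412 | 8.9 | 8, 8 | 2.69 |
| $-0.2665-2.8958i$ | 0.286 | 6.2 | 7, 6 | 2.75 |
| $-0.1856-3.4077i$ | 0.179 | 3.9 | 4, 4 | 2.81 |
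| $-0.1268-4.606i$ | 0.100 | 2.2 | 4, 3 | 3.03 |
| $-0.174-6.64i$ | 0.107 | 2.3 | 3, 2 | 3.42 |

For these modes, $\beta=\pi/3$ multiplies the asymptotic rate by factors between about 4 and 32. At moderate $N$, the $n^{1/3}$ term in (17) offsets part of this gain.

### 5.2 Spurious modes

For the rest of this section $\beta=0$. On the cut $z=ye^{i\pi}$, $y>0$, the coefficients of $L$ are real, so $J^-=\overline{J^+}$. By Lemma 1, neither vanishes when $y\neq m_*$. On an interval $[y_1,y_2]\subset(0,\infty)$ that avoids $m_*$, we can therefore define the real analytic phase

$$
\Theta_n(y)=3\sqrt3\,n^{2/3}y^{1/3}+\frac{2\pi}3(y+\nu)+2\arg J(ye^{i\pi}). \tag{22}
$$

It extends holomorphically to a thin rectangle around the interval. With $z=-y$ and $y$ in that rectangle, (16) and (17) read

$$
\mathcal F(\Pi_N)=J^+I^-(1+Q),\qquad Q=-e^{-i\tilde\Theta_n},\qquad \tilde\Theta_n=\Theta_n+O(n^{-2/3}). \tag{23}
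$$

The eigenvalues are the solutions of $\tilde\Theta_n\in2\pi\mathbb Z$.

On a slightly smaller rectangle, Cauchy's estimate gives $\tilde\Theta_n'=\Theta_n'+O(n^{-2/3})$. Hence $cn^{2/3}\le\operatorname{Re}\tilde\Theta_n'\le|\tilde\Theta_n'|\le Cn^{2/3}$. Since the rectangle is convex, $\tilde\Theta_n$ is injective. The roots are thus simple and separated by at least $c'n^{-2/3}$. Rouché's theorem gives one root within $O(n^{-4/3})$ of each real solution of $\Theta_n\in2\pi\mathbb Z$.

Because $\Theta_n$ is real for real $y$, every root has $\operatorname{Im}y=O(n^{-4/3})$. The polynomial $D_N$ is real, so the conjugate of a root is also a root. The separation forces the two to coincide. This proves the next result.

**Theorem 3.** *For large $N$, the eigenvalues in a fixed complex neighbourhood of $[-y_2,-y_1]$ are simple and lie exactly on the cut. They are $z=-y^{(k)}$, for consecutive integers $k$, where*

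$$
\Theta_n(y^{(k)})=2\pi k+O(n^{-2/3}).
$$

*Up to a relative error $O(n^{-2/3})$, their spacing is*

$$
\Delta_k=\frac{2\pi}{\Theta_n'(y^{(k)})}\sim\frac{2\pi}{\sqrt3}\Big(\frac{y^{(k)}}{n}\Big)^{2/3}.
$$

These eigenvalues become dense. Any two sufficiently high resolutions will therefore agree on spurious imaginary eigenvalues to any fixed tolerance. A filter based only on shared digits must eventually admit them, a failure that was observed in [3].

### 5.3 The branch cut and the tail

Fix $f$ holomorphic near $[0,1]$ and an observation point $u\in(0,1)$. Let $p\in\mathcal P_N$ solve $(Lp)(u_j)=f(u_j)$ for all $j$, and put $G_Nf=p(u)$. This is a rational function of $z$. Its residues are the Keldysh-weighted mode amplitudes considered in [7,9].

**Theorem 4.**

1. *Away from the QNMs, $G_Nf\to Gf$ locally uniformly in $|\arg z|<\pi$.*
2. *At the eigenvalues of Theorem 3,*
$$
\operatorname*{Res}_{z=-y^{(k)}}G_Nf=\frac{\Delta_k}{2\pi i}\Big[(G^-f-G^+f)\big|_{z=-y^{(k)}}+O(n^{-4/3})\Big]. \tag{24}
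$$
3. *Let $Y>0$, $Y\ne m_*$, with no QNM on $|z|=Y$. For every entire function $g$,*
$$
\lim_{N\to\infty}\sum_{|z|<Y}\operatorname{Res}\,(g\,G_Nf)=\frac1{2\pi i}\int_{|z|=Y,\ |\arg z|<\pi}g\,Gf\,dz, \tag{25}
$$
*where the circle is traversed counterclockwise.*

*Proof.* Let $f_N\in\mathcal P_N$ interpolate $f$ at the nodes. Chebyshev interpolants of an analytic function converge geometrically on a complex neighbourhood of the interval [20, Ch. 4]. Hence $G^\pm f_N\to G^\pm f$ and $\mathcal F(f_N)\to\mathcal F(f)$ geometrically.

The residual $Lp-f_N$ lies in $\mathcal P_{N+1}$ and vanishes at the nodes, so it is a multiple of $\Pi_N$. By (12), applying $\mathcal F$ determines the multiple, and applying $G^+$ recovers $p$:

$$
G_Nf=G^+f_N-\frac{\mathcal F(f_N)}{\mathcal F(\Pi_N)}\,G^+\Pi_N. \tag{26}
$$

For $0\le\arg z<\pi$, Lemma 3 shows that $I^+$ and $H$ are exponentially smaller than $I^-$. The last term of (26) therefore tends to zero wherever $J\neq0$. Together with conjugation, this proves part 1.

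Near the cut, $Q=(SH-J^-I^+)/(J^+I^-)$ and $H/I^-=O(e^{-cn^{2/3}})$. It follows that

$$
\frac{G^+\Pi_N}{J^+I^-}=-\frac{hQ}{J^+J^-}+O(e^{-cn^{2/3}}).
$$

Inserting this and (11) into (26) gives

$$
G_Nf=\frac{G^+f_N+Q\,G^-f_N+O(e^{-cn^{2/3}})}{1+Q}. \tag{27}
$$

At an eigenvalue, $Q=-1$ and $dQ/dz=-i\tilde\Theta_n'$. This proves part 2.

For part 3, choose a real $Y_N=Y+O(n^{-2/3})$ with $\Theta_n(Y_N)\in\pi+2\pi\mathbb Z$. For $y=Y_Ne^{i\varphi}$ with $|\varphi|\le\varphi_0$ small,

$$
\tilde\Theta_n(y)=\Theta_n(Y_N)+i\varphi\,Y_N\Theta_n'(Y_N)+O(\varphi^2n^{2/3}+n^{-2/3}).
$$

If $|\varphi|\le n^{-4/9}$, then $\arg Q=o(1)$. Otherwise $|\operatorname{Im}\tilde\Theta_n|\ge cn^{2/9}$, so $|Q|\le1/2$ or $|Q|\ge2$. In each case $|1+Q|\ge(1+|Q|)/3$.

By (27) and part 1, $G_Nf$ is uniformly bounded on $|z|=Y_N$, and it converges at every angle other than $\pm\pi$. The residue theorem and dominated convergence give (25) with $Y_N$ in place of $Y$ on the left. By Theorems 2 and 3, only boundedly many eigenvalues lie between the two circles, all on the cut. Each has residue $O(n^{-2/3})$ by (24), so they do not affect the limit. ∎

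Equation (24) says that the spurious modes form a Riemann sum for the cut integral. In particular, their residue measure converges weakly on $[y_1,y_2]$ to $(G^-f-G^+f)\,dy/2\pi i$.

Equation (25) includes the branch point itself. With $g=e^{z\tau}$, its right side is the contribution to the signal at time $\tau$ from all poles and from the cut in $|z|<Y$. By part 1, the residues near each QNM converge separately, so the remaining eigenvalues converge collectively to the tail integral. Sources that depend linearly on $z$, as those from initial data do, are covered by also taking $g=ze^{z\tau}$.

## 6 Algebraically special modes

The polynomial solution at $z_*$ is due to Chandrasekhar [21], and its exceptional horizon behaviour was analysed by Maassen van den Brink [22]. The link between purely imaginary modes and polynomial solutions appears in Cook and Zalutskiy [23]. We need to know that there is no other exceptional point, and we give a direct proof.

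### 6.1 Proof of Lemma 1

A polynomial solution of degree $K$ requires $c_K=0$. In that case $L$ preserves $\mathcal P_K$, and $d_{K+1}$ is the determinant of $-L$ on it. So $z$ must be an integer and $d_{K+1}$ must vanish. The only positive candidate is $z=1$, $s=2$, $K=0$, for which $d_1=\Lambda+1\ne0$.

For $z=-m$ we must examine $d_{m\pm s}$, when the index is positive, and also $d_m$, which decides whether $h\equiv0$. With $j=m-k$, recurrence (4) becomes

$$
d_{k+1}=\big(2j(j-1)+\Lambda+1-s^2\big)\,d_k+k\,j\,(j^2-s^2)\,d_{k-1}.
$$

The first coefficient is always positive. For $j\ge1-s$ the second is nonnegative, except when $s=2$ and $j=1$. For $s=0,1$, all the required determinants are therefore positive.

For $s=2$ we have $d_k>0$ for $0\le k\le m-1$, and $d_1=\Lambda-3>0$ if $m=1$. The remaining steps give

$$
d_m=\big(\Lambda(\Lambda-2)-3m\big)d_{m-2}\quad(m\ge2),\qquad d_{m+2}=\big(\Lambda(\Lambda-2)+3m\big)d_m. \tag{28}
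$$

Both vanish exactly when $m=m_*$. This proves the first two assertions.

Now suppose $J^+=J^-=0$ with $z\ne0,z_*$. Since $h\not\equiv0$, (7) gives $S=0$, so $\psi^+$ is holomorphic at $0$ by (8). It is a multiple of $h$, so it is also holomorphic at $1$, and hence entire. As $u=\infty$ is a regular singular point, $\psi^+$ is a polynomial. This has just been excluded. ∎

### 6.2 The negative imaginary axis

Three consequences follow.

1. **The algebraically special frequency is exact.** By (28), there is a polynomial solution of degree $m_*+1$ at $z_*$. So $z_*$ is an eigenvalue on every grid once $N\ge m_*+1$, which for $l=2$ means $N\ge9$. The number of matching digits reported in [3] is limited only by rounding.
2. **The Jost function has no other zero on either bank of the cut.** This follows from Lemma 1 and $J^-=\overline{J^+}$. It confirms, for all $l$ and all three spins, what the scan in [9] indicated on one interval.
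3. **The rotated grid clears the axis.** For $\beta>0$, the ray $\arg z=\pi$ lies inside $\Sigma_\beta$. By Theorem 2, each compact part of the axis that avoids $0$ and $z_*$ has a neighbourhood that is eventually free of eigenvalues. The method also converges to any zeros of $J$ on the adjacent sheet, in $\pi<\arg z<\pi+\beta$.

## 7 Conclusion

Polynomial collocation of the Regge–Wheeler equation imposes the outgoing condition on two sheets at once, and the grid decides which sheet dominates. On Chebyshev grids the physical sheet dominates everywhere off the cut, which gives convergence to all QNMs at the rate (21). On the cut the sheets balance, and the resulting eigenvalues form a convergent quadrature for the tail. A real grid is thus suited to tails, while the rotated grid (13) is suited to overtones and to frequencies near the imaginary axis.

The results have definite limits. They hold on fixed frequency sets as $N\to\infty$, so they do not describe $|z|$ comparable to $N$, nor the nearly equal spacing found at finite resolution in [9]. Theorem 4 concerns analytic sources, finite radius and fixed time. It does not cover the point sources of [8] or the quadratic compactification of [9]. Theorem 1 holds for equally spaced nodes, but we have not determined their asymptotics.

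## Appendix: Proof of Lemma 3

### A.1 The horizon integral

By (14), $\Pi_N$ is bounded uniformly in $N$ on the arc and on the disc $|x|\le2n^{-2}$. Split $H$ where the arc meets $|x|=n^{-2}$. The outer part is $O(n^C)$, since $w$ has only a power singularity at $x=0$.

For the inner part, integrate term by term as in Section 3. Cauchy's estimates on the disc bound the series by $O(n^C)$ when $z$ stays away from the negative integers. Since $H$ is entire in $z$, the maximum principle removes this restriction.

### A.2 The contour

We first treat $I^-$. In this subsection $\theta$ denotes its value at $z_0$, and $\zeta_0=z_0/\kappa$. Put

$$
v=e^{-i\pi}\sinh^2\xi,\qquad \xi=n^{-1/3}\eta,\qquad \eta=|\zeta_0|^{1/3}\rho\,e^{i\alpha}.
$$

The path leaves $0$ at $\alpha=(\theta-\pi)/2$ and joins the arc at $\alpha=\pi/2$. Throughout this range, $\cos\alpha\ge0$. For bounded $\eta$,

$$
-\frac zu=n^{2/3}\frac{\zeta}{\eta^2}-\frac\zeta3-it\zeta+O(n^{-2/3}),\qquad (1+itv)^{-N-1}=e^{itn^{1/3}\eta^2}\big(1+O(\epsilon_n)\big). \tag{29}
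$$

Let $\rho$ lie in a compact subset of $(0,\infty)$. By (6), (14) and (29),

$$
|\Pi_Nw\psi^-|\le\exp\!\big(|\zeta_0|^{1/3}n^{2/3}(\Phi+\delta')\big),\qquad \Phi=\frac{\cos_+(\theta-2\alpha)}{\rho^2}+2\rho\cos\alpha,
$$

where $\cos_+=\max(\cos,0)$. Here $\delta'>0$ is as small as we wish, provided $n$ is large and $z$ is close to $z_0$.

Fix a large $B$. Let $\rho(\alpha)$ be the quantity $\big(\cos_+(\theta-2\alpha)/\cos\alpha\big)^{1/3}$, clipped to $[1/B,B]$ and extended continuously to the endpoints. We use a path made of four pieces.

1. The ray $\alpha=(\theta-\pi)/2$, $0<\rho\le1/B$. Here $\psi^-$ is bounded, $w$ decays exponentially, and $|\Pi_N|\le e^{Cn^{2/3}/B}$.
2. The curve $\rho=\rho(\alpha)$, up to $\alpha=\pi/2$. Where the clipping is active, $\Phi\le3/B$. Elsewhere $\Phi=3\big(\cos(\theta-2\alpha)\cos^2\alpha\big)^{1/3}$.
3. The ray $\alpha=\pi/2$, from $\rho(\pi/2)$ to $B$. Either this is a single point, or $\Phi=0$ on it.
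4. The rest of the arc, up to the base point. Here $|\Pi_N|\le1$, and $|w\psi^-|\le n^Ce^{Cn^{2/3}/B^2}$ by (6).

The constants in these exponents do not depend on $B$. So for large $B$, everything except the unclipped part of piece 2 contributes $O(e^{\delta n^{2/3}})$.

If $\theta\ge3\pi/2$, then $\cos(\theta-2\alpha)\le0$ throughout, and there is no unclipped part. This proves the second case of (15).

Let $\theta<3\pi/2$. On the unclipped part, the angles $\theta-2\alpha,\alpha,\alpha$ lie in $[-\pi/2,\pi/2]$ and sum to $\theta$. Strict concavity of $\log\cos$ gives

$$
\Phi\le3\cos(\theta/3),
$$

with equality only at $\alpha=\theta/3$, $\rho=1$. This point is $\eta=\eta_+(z_0)$. Since $\cos(\theta/3)>0$, everything outside a short fixed subarc through it is exponentially smaller than $K^+$, once $B$ is large and $z$ is close to $z_0$.

### A.3 The saddle point

On this subarc, $\arg u-(\arg z-2\pi)$ is close to $\pi-\theta/3$. Hence (5) gives $\psi^-=1+O(n^{-2/3})$. The term $e^{-2n\xi}$ in (14) is exponentially small. Using (29), we obtain

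$$
\Pi_Nw\psi^-\,du=-2^\nu\kappa^{z+1}e^{-\zeta/3-it\zeta-i\pi z}\,n^{-(2z+\nu+2)/3}\,\eta^{2z+\nu+1}e^{n^{2/3}q(\eta)}\big(1+O(\epsilon_n)\big)\,d\eta
$$

on a fixed disc about $\eta_+(z_0)$, where

$$
q(\eta)=\zeta\eta^{-2}+2\eta+itn^{-1/3}\eta^2.
$$

The first two terms of $q$ have a nondegenerate saddle at $\eta_+$, with second derivative $6/\eta_+$. At $\alpha=\theta/3$ we have $\rho'/\rho=\tan(\theta/3)$, so the path crosses $\eta_+(z_0)$ vertically upwards. As $\operatorname{Re}\eta_+>0$, it passes from one valley to the opposite one.

This configuration persists for large $n$ and for $z$ near $z_0$. We may therefore deform the subarc locally onto the steepest-descent path through the exact saddle of $q$. That saddle lies at $\eta_++O(|t|n^{-1/3})$, and there

$$
n^{2/3}q=3n^{2/3}\eta_++itn^{1/3}\eta_+^2+\tfrac13t^2\zeta+O(|t|n^{-1/3}).
$$

Laplace's method contributes the factor $i\,n^{-1/3}(\pi\eta_+/3)^{1/2}(1+O(\epsilon_n))$. Multiplying the factors gives $I^-=-iAK^+(1+O(\epsilon_n))$.

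For $I^+$, take $v=e^{i\pi}\sinh^2\xi$. The path now runs from $\alpha=(\theta-\pi)/2$ down to $\alpha=-\pi/2$. The substitution $(\alpha,\theta)\mapsto(-\alpha,2\pi-\theta)$ reduces its estimates to those of A.2. The saddle is $\eta_-$, it is crossed downwards, and $e^{-i\pi z}$ is replaced by $e^{i\pi z}$. This gives the remaining half of (15). ∎

## References

[1] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[2] A. Jansen, Eur. Phys. J. Plus **132**, 546 (2017).

[3] S. Fortuna and I. Vega, *Bernstein spectral method for quasinormal modes and other eigenvalue problems*, arXiv:2003.06232.

[4] J. L. Jaramillo, R. Panosso Macedo and L. Al Sheikh, Phys. Rev. X **11**, 031003 (2021).

[5] D. Gajic and C. Warnick, *A model problem for quasinormal ringdown of asymptotically flat or extremal black holes*, arXiv:1910.08481.

[6] J. Galkowski and M. Zworski, *Outgoing solutions via Gevrey-2 properties*, Ann. PDE **7** (2021).

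[7] J. Besson and J. L. Jaramillo, *Quasi-normal mode expansions of black hole perturbations: a hyperboloidal Keldysh's approach*, arXiv:2412.02793.

[8] Y.-H. Hyun and M. Park, *A biorthogonal pseudospectral approach to Green's function reconstruction for late-time tails*, arXiv:2612.49756.

[9] D. Batic, D. Dutykh and M. E. Sukaiti, *Schwarzschild spectral ladders on the negative imaginary axis: Endpoint nonselection, branch-cut phase, and Jost classification*, arXiv:2608.29095.

[10] C. Lanczos, *Applied Analysis* (Prentice-Hall, 1956).

[11] M. Charalambides and F. Waleffe, *Gegenbauer tau methods with and without spurious eigenvalues*, arXiv:0708.1900.

[12] K. J. Burns, I. Fontana, D. Lecoanet and G. M. Vasil, *Characterization of the tau spectrum for eigenvalue problems*, arXiv:2610.40307.

[13] G. F. Miller, SIAM J. Numer. Anal. **3**, 390 (1966).

[14] A. Bachelot and A. Motet-Bachelot, Ann. Inst. H. Poincaré Phys. Théor. **59**, 3 (1993).

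[15] S. Ogawa, T. Hirose and O. Morikawa, *Complex scaling approach to quasinormal modes of Schwarzschild and Reissner–Nordström black holes*, arXiv:2604.20442.

[16] *Nonlinear quasinormal modes of Kerr black holes*, arXiv:2612.13626.

[17] E. W. Leaver, Proc. R. Soc. Lond. A **402**, 285 (1985).

[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[19] C. V. Vishveshwara, Phys. Rev. D **1**, 2870 (1970).

[20] P. J. Davis, *Interpolation and Approximation* (Blaisdell, 1963).

[21] S. Chandrasekhar, Proc. R. Soc. Lond. A **392**, 1 (1984).

[22] A. Maassen van den Brink, Phys. Rev. D **62**, 064009 (2000).

[23] G. B. Cook and M. Zalutskiy, Phys. Rev. D **94**, 104074 (2016).
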